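# Gravitational anomalies from dispersion relations in all even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein anomaly of a chiral fermion in $4k+2$ dimensions is determined from the imaginary part of one finite formfactor. This imaginary part obeys a superconvergence sum rule whose value is the index polynomial, independently of the fermion mass and of the graviton virtualities. For $m\to0$ it contracts to a $\delta$-function precisely when the dispersion path meets the point where all momentum invariants vanish. For arbitrary polarizations, the divergence and the trace of the energy-momentum tensor obey corresponding sum rules in every even dimension.

## I. Introduction

A chiral fermion in a gravitational field does not keep all its classical symmetries. Its energy-momentum tensor acquires a trace, the Weyl anomaly. In $4k+2$ dimensions the symmetric tensor also fails to be conserved, which is the Einstein anomaly. Both are known from ultraviolet regularization and index theory [1–3].

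Dispersion relations (DR) reach anomalies from the infrared side. The method goes back to Dolgov and Zakharov [4] and was developed for the axial current in Refs. [5]. Bertlmann and Kohlprath [6] applied it to pure gravitation in two dimensions. They traced both anomalies to the sum rule $\int dt\,\mathrm{Im}\,T_1=-1/24$ and left higher dimensions open. In four dimensions, sum rules are now known for the trace anomaly [7,8] and for the axial current coupled to two gravitons, including massive fermions and off-shell gravitons [9]. In six dimensions, gravitational anomalies have been extracted from the rational terms of massless on-shell amplitudes [10]. We know of no spectral sum rule for the pure Einstein anomaly above two dimensions.

Here we treat every dimension $D=2n$ and establish three results.

1. One component of the $(n+1)$-point function is a finite formfactor $F$ obeying an unsubtracted DR. Its imaginary part (3.3) satisfies the sum rule (4.11), which fixes the full nonlinear Einstein anomaly. Cuts given by elementary functions suffice in every dimension.
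2. The massless limit of $\mathrm{Im}\,F$ is either a pure $\delta$-function or a pure continuum. We give the exact criterion.
3. For arbitrary polarizations, the divergence and the trace obey the sum rule (4.4), which gives the Einstein and the Weyl anomaly.

The values of the anomalies are known; the new results are their dispersive representations. We borrow several tools. The reduction of the divergence to a charged scalar is due to Alvarez-Gaumé and Witten [1], and the counting of $\gamma$-matrices is that of the local index theorem [11]. Our loop parameters are those of the worldline formalism [12]. Our polarizations correspond to the backgrounds of holomorphic field theory, where finite one-loop graphs and anomalies from $n+1$ vertices are known [13]. Shifts of all momenta along polarization vectors occur in on-shell recursion [14].

## II. Structure of the amplitude

We work in Euclidean space with hermitian $\gamma$-matrices and set

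$$\gamma_*=(-i)^n\gamma^1\cdots\gamma^{2n},\qquad \mathrm{tr}\,\gamma_*\gamma^{a_1}\cdots\gamma^{a_{2n}}=(2i)^n\varepsilon^{a_1\dots a_{2n}} .$$

We write $\gamma(v)=\gamma^av_a$ for a vector and $\sigma(X)=\frac14X_{ab}\gamma^a\gamma^b$ for an antisymmetric matrix.

The fermion may carry further Lorentz indices in a finite-dimensional representation $\rho$ of $so(2n)$, so that $\nabla=\partial+\sigma(\omega)+\rho(\omega)$. Spin $\frac12$ corresponds to the trivial representation. The vector and spinor representations enter the gravitino and self-dual tensor anomalies of Ref. [1].

Let $\mathcal D=\gamma^a\nabla_a$ and $H=-\mathcal D^2$. All operators are understood to act on the densities $g^{1/4}\psi$. For a symmetric test tensor $h^0$, let $\delta\mathcal D$ be the variation under the change $\delta\vartheta^a_\mu=\frac12h^0_{\mu\nu}\vartheta^{a\nu}$ of the vielbein. The symmetric energy-momentum tensors of the two chiralities are defined by

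$$\int\!\sqrt g\,h^0_{\mu\nu}\langle T_\pm^{\mu\nu}\rangle=T^V\pm T^A,\qquad T^V=\mathrm{Tr}\,\delta\mathcal D\frac1{\mathcal D+m},\qquad T^A=\mathrm{Tr}\,\gamma_*\delta\mathcal D\frac1{\mathcal D+m}. \tag{2.1}$$

Only one vertex carries a chirality projector, so this is the covariant tensor of Ref. [2]. Since $(\mathcal D+m)^{-1}=(m-\mathcal D)(H+m^2)^{-1}$, we have

$$T^{V,A}=\int_0^\infty\! d\tau\,e^{-\tau m^2}K^{V,A}(\tau),\qquad K^V=-\mathrm{Tr}\,\delta\mathcal D\,\mathcal De^{-\tau H},\qquad K^A=-\mathrm{Tr}\,\gamma_*\delta\mathcal D\,\mathcal De^{-\tau H}. \tag{2.2}$$

We expand around flat space, $g=\delta+\sum_{i=1}^Nh^i$, with $h^i_{\mu\nu}=e_{i\mu}e_{i\nu}e^{ip_ix}$ and likewise for $h^0$. Complex polarizations of this form span all symmetric tensors, and no mass-shell or transversality condition is imposed. The amplitude of order $N$ is the term linear in each $h^i$, with $(2\pi)^{2n}\delta(\sum p_i)$ removed.

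At each order the loop integrals in $K^{V,A}$ are Gaussian. They are entire in the momenta, and the traces are cyclic. The only divergence is at $\tau=0$ and is treated in Sec. III.

For a single wave, the linearized connection and curvature are

$$\omega_\mu=-\tfrac i2\,e_\mu f\,e^{ipx},\qquad R_{\mu\nu}=\tfrac12f_{\mu\nu}\,f\,e^{ipx},\qquad f_{ab}=p_ae_b-e_ap_b . \tag{2.3}$$

Here $\omega_\mu$, $R_{\mu\nu}$ and $f$ are matrices in $so(2n)$.

**The finite component.** Take $N=n$. Choose $e_0,\dots,e_n$ in a null plane $\Lambda$, that is, an $n$-dimensional subspace of $\mathbb C^{2n}$ on which the scalar product vanishes. For $n=1$ this selects the light-cone component containing only the finite formfactors $T_1$ and $T_6$ of Ref. [6].

Let $a_{ij}=e_i\cdot p_j$ and $s_{ij}=p_i\cdot p_j$. Both matrices have vanishing row sums, and every such pair with $s$ symmetric occurs. Indeed, start with $p_1,\dots,p_n$ a basis of a complementary null plane, add vectors of $\Lambda$ to adjust $s$, and solve for the $e_i$.

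We assume that $a$ has the generic rank $n$. Then the $e_i$ span $\Lambda$ and obey exactly one linear relation, from which we form a matrix $b$:

$$\sum_i\lambda_ie_i=0,\qquad b_{ij}=\lambda_ia_{ij}+\lambda_ja_{ji}. \tag{2.4}$$

Write $[v;v']=\varepsilon(v_1,v'_1,\dots,v_n,v'_n)$, and let $\hat e_i$ be the list $e_0,\dots,e_n$ without $e_i$, similarly for other vectors. Momentum conservation and Cramer's rule give

$$E_i\equiv[\hat p_i;\hat e_i]=(-1)^{n+i}[\hat e_i;p_1,\dots,p_n]=\Delta\,\lambda_i,\qquad\Delta\ne0. \tag{2.5}$$

Contact vertices do not contribute to this component. Any contraction of two polarizations vanishes, so $\det g=1$, the vielbein is $1+h/2$, and its inverse is $1-h/2$. Moreover $\vartheta^a\wedge d\vartheta^a=0$. This removes the totally antisymmetric part of the spin connection, the only part of $\sigma(\omega)$ left when the kinetic term is written symmetrically.

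In $\rho(\omega_c)$ the nonlinear terms are index permutations of $h_{b\mu}\partial_\mu h_{ac}$, so they take values in $\Lambda\wedge\Lambda$. Let $J\in so(2n,\mathbb C)$ equal $+1$ on $\Lambda$ and $-1$ on a complementary null plane. The nonlinear terms raise the eigenvalue of $\rho(J)$, and no $\rho(f_i)$ lowers it. They therefore drop out of the trace.

The remaining vertex, including that of $\delta\mathcal D$, is

$$\mathcal V_i=-\tfrac i2\,\gamma(e_i)\,\big[e_i\cdot\bar k+\rho(f_i)\big], \tag{2.6}$$

where $\bar k$ is the mean of the adjacent fermion momenta. With $S(k)=(m-i\gamma(k))/(k^2+m^2)$ and $k_j=k_{j-1}-p_j$,

$$T^A=(-1)^n\!\int\!\frac{d^{2n}k}{(2\pi)^{2n}}\,\mathrm{tr}\,\gamma_*\mathcal V_0S(k_0)\cdots\mathcal V_nS(k_n)+\text{permutations of }1,\dots,n. \tag{2.7}$$

Place the vertices on a circle at $0=u_0<u_1<\dots<u_n<u_{n+1}=1$. The arcs $x_j=u_{j+1}-u_j$ are the Feynman parameters. Define the periodic functions

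$$\beta(u)=u-\tfrac12,\qquad G(u)=u(1-u)\qquad(0<u<1),\qquad\beta(0)=G(0)=0,$$

and abbreviate $\beta_{ij}=\beta(u_i-u_j)$, $G_{ij}=G(u_i-u_j)$. The functions

$$r(u)=\sum_ip_i\,\beta(u-u_i),\qquad r'(u)=\sum_i\lambda_ie_i\,\beta(u-u_i)$$

have mean zero and take constant values $r_j$, $r'_j$ on the $j$-th arc. Putting $k_j=\ell+r_j$ gives $\sum x_jk_j^2=\ell^2+Q$ with $Q=\int r^2du$. We also need $L=2\int r\cdot r'\,du$. From $\int\beta(u-u_i)\beta(u-u_j)\,du=\frac1{12}-\frac12G_{ij}$ we get

$$Q=-\sum_{i<j}s_{ij}G_{ij},\qquad L=-\sum_{i<j}b_{ij}G_{ij}. \tag{2.8}$$

Next comes the Dirac trace. An $\varepsilon$-tensor containing all $n+1$ vectors $e_i$ vanishes, so the masses in the numerators drop out. The trace of $\gamma_*$ with $2n+2$ matrices is a signed sum over one contraction, multiplied by $\varepsilon$ of the other vectors. Only contractions $e_i\cdot k_j$ survive:

$$Y\equiv\mathrm{tr}\,\gamma_*\gamma(e_0)\gamma(k_0)\cdots\gamma(e_n)\gamma(k_n)=(2i)^n\sum_{i,j}\varsigma_{ij}(-1)^{i+j}\,(e_i\cdot k_j)\,[\hat e_i;\hat k_j], \tag{2.9}$$

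where $\varsigma_{ij}=1$ for $i\le j$ and $\varsigma_{ij}=-1$ otherwise.

The whole numerator is unchanged when a vector of $\Lambda$ is added to $\ell$. It is thus a polynomial in the products $e\cdot\ell$ with $e\in\Lambda$. Their Gaussian contractions vanish, so we may set $\ell=0$ in it.

The $x_j$ are the barycentric coordinates of the origin with respect to the $r_j$. Hence

$$(-1)^j[\hat e_i;\hat r_j]=x_j[\hat e_i;r_1-r_0,\dots,r_n-r_{n-1}]=(-1)^ix_j\Delta\lambda_i .$$

Furthermore, $\sum_i\varsigma_{ij}\lambda_ie_i$ equals $-2r'_j$ up to a vector independent of $j$, which drops out because $\sum x_jr_j=0$. We obtain $Y=-(2i)^n\Delta L$.

The square brackets in (2.6) give the weight

$$w(u)=\mathrm{tr}_\rho\,\mathcal P\prod_{i=0}^n\Big[\sum_ja_{ij}\beta_{ij}+\rho(f_i)\Big], \tag{2.10}$$

where $\mathcal P$ orders the factors along the circle. The factor $\tau^n$ of the Feynman parametrization cancels against the Gaussian integral $(4\pi\tau)^{-n}$. The orderings combine into $\int du\equiv\int_0^1du_1\cdots du_n$, and therefore

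$$T^A=c_n\Delta\int du\,\frac{w\,L}{m^2+Q},\qquad c_n=\frac12\Big(\frac i{4\pi}\Big)^n. \tag{2.11}$$

No subtraction can alter this component. Invariance under $J$ forces a polynomial with $2n+2$ polarization vectors in $\Lambda$ to contain at least $2n+2$ momenta, whereas counterterms contain at most $2n$.

## III. Dispersion relations

We introduce the dispersion variable $t$ by

$$p_i(t)=p_i-t\,\lambda_ie_i,\qquad s_{ij}(t)=s_{ij}-t\,b_{ij}. \tag{3.1}$$

This shift respects momentum conservation and leaves $a$, $f_i$, $\Delta$ and $w$ unchanged. We take $a$ and $\lambda$ real, $b\neq0$, and $s$ any real positive semidefinite matrix. Then

$$T^A=c_n\Delta\,F(t),\qquad F(t)=\int du\,\frac{w\,L}{m^2+Q-tL}. \tag{3.2}$$

If $b_{ij}=\eta_i\eta_j$, the $s_{ij}(t)$ are the invariants of Minkowski momenta with fixed spatial parts and energies $\eta_i\sqrt t$. In this case $t$ is an ordinary squared energy.

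In the ordering used above,

$$Q=\sum_{j<l}x_jx_l\,(p_{j+1}+\dots+p_l)^2,$$

and the coefficients of this form determine $s$. The form $L$ is built in the same way from $b$, so $L\ne0$ almost everywhere. The integrand in (3.2) is thus $w/(t_m(u)-t)$ with $t_m=(m^2+Q)/L$. This gives the unsubtracted DR

$$F(t)=\frac1\pi\int_{-\infty}^\infty\frac{dt'}{t'-t}\,\mathrm{Im}\,F(t'),\qquad \mathrm{Im}\,F(t)=\pi\int du\,w(u)\,\delta\Big(t-\frac{m^2+Q}{L}\Big). \tag{3.3}$$

Throughout, Im means the discontinuity divided by $2i$.

For $m>0$, $\mathrm{Im}\,F$ is an integrable function. Indeed, $Q=L=0$ at the corners of each Feynman simplex, so $t_m$ is not constant on it. A nonconstant rational function has nonzero gradient almost everywhere, and so maps $w\,du$ to an absolutely continuous measure.

**Elementary cuts.** For odd $n$ choose

$$s=0,\qquad a=\tfrac12\eta\eta^T+\alpha,\qquad\eta=(1,-1,0,\dots,0), \tag{3.4}$$

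with $\alpha$ real, antisymmetric, and with vanishing row sums. On the $n$-dimensional space orthogonal to $(1,\dots,1)$, a generic $\alpha$ has a one-dimensional kernel not orthogonal to $\eta$. Then $a$ has rank $n$.

Here $\lambda_i=1$, $b=\eta\eta^T$ and $L=G(u_1)$. The function $W(u_1)=\int du_2\cdots du_n\,w$ is a polynomial, because $w$ is a polynomial in each ordering sector. With $v=\sqrt{1-4m^2/t}$ we find

$$\mathrm{Im}\,F(t)=\frac{\pi m^2}{t^2v}\Big[W\Big(\frac{1+v}2\Big)+W\Big(\frac{1-v}2\Big)\Big]\theta(t-4m^2). \tag{3.5}$$

For spin $\frac12$ in two dimensions, $W=(1-4G)/16$. In terms of the formfactor of Ref. [6],

$$\mathrm{Im}\,F=\frac{\pi m^2v}{8t^2}\,\theta(t-4m^2)=-\frac\pi2\,\mathrm{Im}\,T_1 . \tag{3.6}$$

For spin $\frac12$ in six dimensions, take $\alpha_{01}=\alpha_{12}=\alpha_{23}=\alpha_{30}=\zeta\neq0$ and $\alpha_{02}=\alpha_{13}=0$. Then $a$ has rank 3 and

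$$w=\zeta^2\big[(\zeta-\tfrac12)\beta_{01}+\zeta\beta_{30}\big]\big[(\zeta+\tfrac12)\beta_{01}+\zeta\beta_{12}\big](\beta_{12}+\beta_{23})(\beta_{23}+\beta_{30}).$$

The integrals over $u_2,u_3$ are convolutions of periodic Bernoulli polynomials. We use $\beta=B_1(u)$, $\beta^2=B_2(u)+\frac1{12}$ and $\frac{B_j}{j!}*\frac{B_l}{l!}=-\frac{B_{j+l}}{(j+l)!}$ to get

$$\begin{aligned}W&=\frac{\zeta^2}{12}\Big(\zeta^2-\frac14\Big)B_1(u)^2+\zeta^4\Big[\frac{B_4(u)}4-\frac{B_1(u)B_3(u)}3+\frac1{144}\Big]\\&=\zeta^4\,\frac{7-30G^2}{360}-\zeta^2\,\frac{1-4G}{192}.\end{aligned} \tag{3.7}$$

The six-dimensional counterpart of $\mathrm{Im}\,T_1$ is therefore

$$\mathrm{Im}\,F=\frac{\pi m^2}{t^2}\Big[\frac{\zeta^4}{180\,v}\Big(7-30\frac{m^4}{t^2}\Big)-\frac{\zeta^2v}{96}\Big]\theta(t-4m^2). \tag{3.8}$$

**Subtractions.** The other components of the amplitude require subtractions. Let the polarizations now be arbitrary, let $1\le N\le n$, and let the momenta be real and not all zero. For any differential operator $\mathcal O$ with plane-wave coefficients, the term of order $N$ has the form

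$$\mathrm{Tr}\,\mathcal Oe^{-\tau H}=\sum_{l\ge1}\frac{C_l}{\tau^l}+\int d\nu(q)\,e^{-\tau q}. \tag{3.9}$$

The sum is finite, and $\nu$ is a finite complex measure on a bounded interval $(0,q_{\max}]$.

To see this, consider a term with $j\le N$ insertions of $H+\partial^2$. It consists of $\tau^j$, an integral over a simplex, and a Gaussian integral of a polynomial. It is therefore a finite sum of expressions $\tau^{-l}\int dx\,P_l(x)e^{-\tau Q(x)}$, with polynomials $P_l$, bounded $Q\ge0$, and $l\ge n-j\ge0$.

If $l=0$, then $j=n$ and $Q>0$ almost everywhere, so the term has the required form. If $l\ge1$, Taylor's formula gives

$$\frac{e^{-\tau Q}}{\tau^l}=\sum_{i<l}\frac{(-Q)^i}{i!\,\tau^{l-i}}+\frac{(-Q)^l}{(l-1)!}\int_0^1dz\,(1-z)^{l-1}e^{-\tau zQ}.$$

The last term puts no weight on $zQ=0$. This proves (3.9).

Now scale all momenta, $p_i\to\sqrt{-t}\,p_i$. In $K^{V,A}$ the coefficient $C_l$ is a polynomial of degree $2(n+1-l)$ in the momenta. With a cutoff on $\tau$, these terms contribute only a polynomial of degree at most $n$ in $t$, which has no discontinuity. The remainder is

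$$T^R(t)=(-t)^{n+1}\!\int\!\frac{d\nu(q)}{m^2-tq}=\frac{t^{n+1}}\pi\int_0^\infty\frac{dt'}{t'-t}\,\frac{\mathrm{Im}\,T(t')}{t'^{\,n+1}}. \tag{3.10}$$

We adopt this DR, with $n+1$ subtractions at $t=0$, as the definition of the amplitude. For $n=1$ it is the subtraction rule of Ref. [6].

It is equivalent to deleting the negative powers of $\tau$ in (2.2), an operation we denote by a tilde and also use for $N>n$. This is the DeWitt–Schwinger subtraction [3]. It preserves covariance, because the coefficients of the small-$\tau$ expansion are integrals of local covariant polynomials of the appropriate dimension [15].

## IV. Anomalous Ward identities and gravitational anomalies

We first compute the divergence for arbitrary polarizations. Put $h^0_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu$ and $\phi_{ab}=\frac12(\nabla_a\xi_b-\nabla_b\xi_a)$. The variation of the vielbein is then a covariant translation by $\xi$ combined with the Lorentz rotation $\phi$. Hence

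$$\delta\mathcal D=[\mathcal L,\mathcal D],\qquad\mathcal L=\nabla_\xi+\tfrac12\nabla\!\cdot\xi+\sigma(\phi)+\rho(\phi). \tag{4.1}$$

Cyclicity of the trace and $\{\gamma_*,\mathcal D\}=0$ give

$$K^V=0,\qquad K^A=-\frac{d\kappa}{d\tau},\qquad\kappa(\tau)=2\,\mathrm{Tr}\,\gamma_*\mathcal Le^{-\tau H}. \tag{4.2}$$

So the vector part is conserved. For the axial part, integration by parts yields

$$T^R=\tilde\kappa(0)-m^2\!\int_0^\infty\!d\tau\,e^{-\tau m^2}\tilde\kappa(\tau). \tag{4.3}$$

The second term is the canonical mass term, and $\tilde\kappa(0)$ is the anomaly.

For $N\le n$ we apply (3.9) to $\kappa$ and obtain $T^R=\int d\nu(q)\,q/(m^2+q)$. After scaling the momenta this becomes $(-t)^{1+d/2}\,\Phi(t)$, where $d=2n+1$ is the dimension of the divergence and

$$\Phi(t)=\int\frac{d\nu(q)}{m^2/q-t}.$$

Thus $\Phi$ obeys an unsubtracted DR. Since $\nu$ is finite and has no weight at $q=0$,

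$$\frac1\pi\int_0^\infty dt\,\mathrm{Im}\,\Phi(t)=\tilde\kappa(0),\qquad\lim_{m\to0}\mathrm{Im}\,\Phi(t)=\pi\,\tilde\kappa(0)\,\delta(t). \tag{4.4}$$

All limits of imaginary parts are meant in the sense of weak convergence of measures.

**Reduction to $F$.** We next show that $F$ alone determines $\tilde\kappa(0)$. The operator

$$\{\mathcal D,\gamma(\xi)\}=2\nabla_\xi+\nabla\!\cdot\xi+4\sigma(\phi)$$

has vanishing trace against $\gamma_*e^{-\tau H}$. This is the known relation between the Einstein and Lorentz anomalies [16]. It eliminates $\sigma(\phi)$:

$$\kappa=\mathrm{Tr}\,\gamma_*\big[\nabla_\xi+\tfrac12\nabla\!\cdot\xi+2\rho(\phi)\big]e^{-\tau H}. \tag{4.5}$$

Here $H=-\nabla^2+\frac14\mathcal R-\frac12\gamma^a\gamma^b\rho(R_{ab})$, with $\mathcal R$ the scalar curvature.

Each power of $h$ in (4.5) brings at most two $\gamma$-matrices, so $\kappa=0$ for $N<n$. At $N=n$ every $h^i$ must bring exactly two. By (2.3) they occur as $\sigma(f_i)$, either in the connection or in the last term of $H$. Inside the trace these factors commute, and $\mathrm{tr}\,\gamma_*\sigma(f_1)\cdots\sigma(f_n)=i^nE_0$.

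We may therefore replace the $\sigma(f_i)$ by numbers $y_i$ and use the flat-space operator

$$H_y=-\Big(\partial-\frac i2\sum_{i=0}^ny_ie_ie^{ip_ix}\Big)^2-\rho(X),\qquad X=\sum_{i=0}^ny_if_ie^{ip_ix}. \tag{4.6}$$

For $\xi=e_0e^{ip_0x}$ we have $\phi=\frac i2f_0e^{ip_0x}$, and the bracket in (4.5) becomes $-i\,\partial H_y/\partial y_0$. Consequently

$$\kappa(\tau)=\frac{i^{n+1}E_0}{\tau}\;\partial_{y_0}\cdots\partial_{y_n}\mathrm{Tr}\,e^{-\tau H_y}\Big|_{y=0}. \tag{4.7}$$

The abelian connection in $H_y$ has curvature $X/2$. The coefficient of $\tau^{j-n}$ in its heat kernel is an invariant polynomial of dimension $2j$ in $X$ and its derivatives, where $X$ has dimension two [15]. Terms with $n+1$ factors $X$ first occur at $j=n+1$, and there they contain no derivatives. Thus

$$\kappa(\tau)=2ic_nE_0\,P[f_0,\dots,f_n]+O(\tau) \tag{4.8}$$

for an invariant polynomial $P$ of degree $n+1$ on $so(2n)$. The square brackets denote the coefficient of $y_0\cdots y_n$ in $P(\sum y_if_i)$.

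When all $e_i\in\Lambda$, the quadratic vertex of $H_y$ vanishes and the linear vertex of $-H_y$ is $e_i\cdot\bar k+\rho(f_i)$. The Gaussian integration of Sec. II then gives

$$\kappa(\tau)=2ic_nE_0\int du\,w\,e^{-\tau Q},\qquad P[f_0,\dots,f_n]=\int du\,w=\frac1\pi\int dt\,\mathrm{Im}\,F. \tag{4.9}$$

In particular, on the line (3.1) with $s=0$ the divergence (4.3) equals $-2ic_nE_0\,tF(t)$. This extends the factor $p^2T_1$ in the two-dimensional Ward identity.

These special polarizations determine $P$. The invariants of $so(2n)$ are generated by the even traces and the Pfaffian, and the Pfaffian cannot occur to an odd power in degree $n+1$. So $P$ is a polynomial in even traces.

The matrix $f_i$ acts on $\Lambda$ as $v\mapsto-e_i(p_i\cdot v)$ and on $\mathbb C^{2n}/\Lambda$ as $v\mapsto p_i(e_i\cdot v)$. Therefore

$$\mathrm{tr}\,f_1\cdots f_l=a_{12}a_{23}\cdots a_{l1}+(-1)^l\,a_{21}a_{32}\cdots a_{1l}. \tag{4.10}$$

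It follows that $P[f_0,\dots,f_n]=\sum_\pi c(\pi)\prod_ia_{i\pi(i)}$, summed over permutations with only even cycles. Each $c(\pi)$ is a nonzero multiple of the coefficient in $P$ of the product of traces given by the cycle lengths. The off-diagonal $a_{ij}$ are independent, so all these coefficients are fixed by (4.9).

**The sum rule.** It remains to evaluate $\int w\,du$. By translation invariance on the circle we may integrate over $u_0$ as well.

Expand the product (2.10). Each term selects a set $U$ of vertices that contribute $a_{i\pi(i)}\beta_{i\pi(i)}$ for some map $\pi$, while the other vertices contribute $\rho(f_i)$. If some $i\in U$ is not in the image of $\pi$, then $u_i$ occurs in just one factor $\beta$ and the integral vanishes. So $\pi$ must be a permutation of $U$, without fixed points since $\beta(0)=0$.

The integral now factorizes. The vertices outside $U$ give the symmetrized trace of their $\rho(f_i)$. A cycle of length $l\ge2$ gives

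$$\int du_1\cdots du_l\;\beta_{12}\beta_{23}\cdots\beta_{l1}=\sum_{k\ne0}\Big(\frac{-1}{2\pi ik}\Big)^l=-\frac{B_l}{l!},$$

where the Bernoulli number $B_l$ vanishes for odd $l\ge3$. By (4.10), the sum over sets of cycles is generated by $\exp\big[-\sum_{l\ge2}B_l\,\mathrm{tr}X^l/(2l\cdot l!)\big]$. Using $\log\frac{x/2}{\sinh(x/2)}=-\sum_{l\ge2}B_lx^l/(l\cdot l!)$, we arrive at our main result:

$$\boxed{\;\frac1\pi\int_{-\infty}^{\infty}dt\;\mathrm{Im}\,F(t)=I[f_0,\dots,f_n],\qquad I(X)={\det}^{1/2}\frac{X/2}{\sinh(X/2)}\;\mathrm{tr}_\rho\,e^{\rho(X)}\;} \tag{4.11}$$

The function $I$ is the $\hat A$-genus times the Chern character. The right-hand side depends neither on $m$ nor on the invariants $s_{ij}$. Comparison with (4.9) shows that $P=I_{n+1}$, the part of $I$ of degree $n+1$. It vanishes unless $D=4k+2$.

For $n=1$, Eqs. (3.6) and (4.11) give $\int dt\,\mathrm{Im}\,T_1=-1/24$.

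For $n=3$, direct integration of (3.8) gives $\frac1\pi\int dt\,\mathrm{Im}\,F=\zeta^4/60-\zeta^2/576$. On the same configuration, $\mathrm{tr}X^4$ and $(\mathrm{tr}X^2)^2$ have the multilinear parts $16\zeta^4$ and $64\zeta^4-8\zeta^2$. This cut therefore yields

$$P=\frac{\mathrm{tr}X^4}{5760}+\frac{(\mathrm{tr}X^2)^2}{4608},$$

in agreement with (4.11) and with Ref. [1].

The elementary cuts (3.5) suffice in every dimension $4k+2$. Suppose that $\sum_\pi c(\pi)\prod_i a_{i\pi(i)}$ vanishes on the family (3.4). By homogeneity and continuity it vanishes for all $a=z\eta\eta^T+\alpha$.

The coefficient of $z^2$ comes from permutations containing the transposition $(01)$. It involves only the $\alpha_{ij}$ with $2\le i<j$, which are independent. Two permutations give the same monomial only if they differ by reversing even cycles, and then the signs agree. Since $c$ depends only on the cycle lengths, $c(\pi)=0$ whenever $\pi$ contains a 2-cycle.

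For any other $\pi$, with permutation matrix $\Pi$, choose $z=0$ and $\alpha=\Pi-\Pi^T$. Only $\pi$ and its cycle reversals now contribute, all equally, so again $c(\pi)=0$. Hence the sum rules for (3.5) determine $P$ uniquely.

**The massless limit.** For $m\to0$ we have $t_m\to Q/L$ almost everywhere. By dominated convergence, $\mathrm{Im}\,F/\pi$ tends to the image of $w\,du$ under $Q/L$. There are two cases.

If $s=t_0b$ for some real $t_0$, the line (3.1) passes through the point where all $p_i\cdot p_j$ vanish. Then $Q/L=t_0$ and

$$\lim_{m\to0}\mathrm{Im}\,F(t)=\pi\,I[f_0,\dots,f_n]\,\delta(t-t_0),\qquad\lim_{m\to0}F(t)=\frac{I[f_0,\dots,f_n]}{t_0-t}. \tag{4.12}$$

This pole occurs in the amplitude (3.2) itself; no longitudinal projector has been applied.

Otherwise $Q/L$ is nonconstant in every ordering sector, because $Q$ and $L$ determine $s$ and $b$ there. The argument following (3.3) shows that the limit is an integrable function. It still satisfies (4.11), but contains no $\delta$-function.

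In two dimensions $s$ and $b$ are always proportional. This is why only the first case appears in Ref. [6].

**The Einstein anomaly.** Let $R$ be the curvature two-form. By (2.3), the multilinear part of $\partial_\epsilon I_{n+1}(R+\epsilon\phi)|_{\epsilon=0}$ is $\frac i2\,2^{-n}E_0\,I[f_0,\dots,f_n]$ times the volume form. Equations (2.1), (4.3) and (4.8) then give, for $m\to0$,

$$\int\!\sqrt g\;\xi_\nu\nabla_\mu\langle T_\pm^{\mu\nu}\rangle=\mp\Big(\frac i{2\pi}\Big)^n\int\frac{d}{d\epsilon}I_{n+1}(R+\epsilon\phi)\Big|_{\epsilon=0}. \tag{4.13}$$

So far this holds through order $h^n$, but it extends to all orders. The coefficients of $\tau^j$ with $j\le0$ in $\kappa$ are integrals of $\xi$ times covariant polynomials with at most $2n+1$ derivatives. At the origin of normal coordinates, each nonvanishing factor of $h$ carries at least two derivatives. These polynomials thus contain at most $n$ such factors and are fixed by the orders $N\le n$.

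The mass term also disappears for $N>n$, provided no proper partial sum of the real momenta vanishes. In a term with $j$ insertions we then have $Q\ge\mathrm{const}\cdot(1-\max_lx_l)$, so $\int dx\,e^{-\tau Q}=O(\tau^{-j})$. Hence $\kappa=O(\tau^{-n})$ and $\tilde\kappa\to0$ at large $\tau$, and the last term of (4.3) vanishes with $m$.

Equation (4.13) is the full covariant Einstein anomaly. The consistent form differs from it by the divergence of the Bardeen–Zumino polynomial [2].

**The Weyl anomaly.** Finally, consider spin $\frac12$ and $h^0=2\chi g$. Then $\delta\mathcal D=-\frac12\{\chi,\mathcal D\}$, and cyclicity gives

$$K^A=0,\qquad K^V=-\frac{d\kappa_W}{d\tau},\qquad\kappa_W=-\mathrm{Tr}\,\chi\,e^{-\tau H}.$$

The derivation of (4.3) and (4.4) applies unchanged, with $\kappa_W$ in place of $\kappa$ and $d=2n$. At each order $1\le N\le n$ the trace thus has a formfactor with an unsubtracted DR, a mass-independent sum rule and a $\delta$-function limit.

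By the normal-coordinate argument these sum rules determine the whole anomaly,

$$\langle T_\pm{}^\mu{}_\mu\rangle=-\tfrac12A_{2n}(x), \tag{4.14}$$

where $\sqrt g\,A_{2n}$ is the $\tau$-independent term in the expansion of $\mathrm{tr}\,e^{-\tau H}(x,x)$.

In two dimensions $I_2=-\mathrm{tr}X^2/48$ and $A_2=-\mathcal R/24\pi$. Equations (4.13) and (4.14) become

$$\nabla_\mu\langle T_\pm^{\mu\nu}\rangle=\pm\frac i{96\pi}\,\varepsilon^{\mu\nu}\partial_\mu\mathcal R,\qquad\langle T_\pm{}^\mu{}_\mu\rangle=\frac{\mathcal R}{48\pi},$$

which are the covariant results of Ref. [6] in Euclidean form.

## V. Conclusions

The dispersive determination of gravitational anomalies extends to all even dimensions. Polarizations in a null plane isolate one finite formfactor, and the integral of its imaginary part is the index polynomial for all masses and virtualities. This fixes every coefficient of the Einstein anomaly, for any Lorentz representation carried by the fermion.

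Above two dimensions, the sum rule and the $\delta$-function are separate statements. The sum rule holds on every line (3.1). The $\delta$-function requires the line to meet the point where all invariants vanish.

Our results concern free fermions in an external metric. For the gravitino and the self-dual tensor they apply to the Dirac operators used to represent these fields in Ref. [1]. For the Weyl anomaly we have proved the sum rule and the infrared limit, but we have left its value in general dimension as a heat-kernel coefficient.
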